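\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,empheq,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\An}{\mathbb{A}_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\act}{\diamond}

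\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Two-phase harmonic map flows: a short existence proof]
{A short existence proof for two-phase\\ matrix-valued harmonic map flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wang and Zhang showed that the two-phase matrix-valued harmonic map flow
has a weak solution, for every admissible $H^1$ initial datum, as long as the
prescribed interface stays smooth. We give a short proof of their theorem.
Approximate solutions are obtained by rotating the initial datum from the left
and from the right, with angular velocities that solve a polynomial ordinary
differential equation in a Hilbert space. They satisfy the orthogonality and
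minimal pair constraints exactly, so that one energy estimate and one passage
to the limit finish the proof. No minimization, time discretization or
penalization is used.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth bounded domain $\om\subset\R^d$, $d\geq2$. At each time $t$
it is the disjoint union of two open phases $\om_\pm(t)$ and a smooth
hypersurface $\Ga(t)$, which is the boundary in $\om$ of both phases. This
paper concerns the system
\begin{subequations}\label{System}
\begin{empheq}[left=\empheqlbrace]{align}
\quad&\pa_t\A_\pm=\Delta\A_\pm-\pa_\al\A_\pm\A_\pm^\T\pa_\al\A_\pm
 &&\text{in }\om_\pm(t),\label{Bulk}\\
&\A_\pm\in\OO_\pm(n)&&\text{in }\om_\pm(t),\label{Values}\\
&\A_+^\T\A_-\in\Pn&&\text{on }\Ga(t),\label{Pair}\\
&\pa_\nu\A_+=\pa_\nu\A_-&&\text{on }\Ga(t),\label{Jump}\\
&V=\kappa&&\text{on }\Ga(t).\label{MCF}
\end{empheq}
\end{subequations}
We use the following conventions.
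\begin{itemize}
\item $\Mn$ is the space of real $n\times n$ matrices, with inner product
$\B:\bC=\operatorname{tr}(\B^\T\bC)$, and $\An$ is its subspace of
antisymmetric matrices. Repeated indices are summed from $1$ to $d$.
\item $\OO_\pm(n)=\{\B\in\Mn:\B^\T\B=\I,\ \det\B=\pm1\}$.
\item $\Pn$ consists of the reflections $\I-2\n\otimes\n$, where $\n\in\R^n$ is
a unit vector. Condition \eqref{Pair} is called the \emph{minimal pair
condition}.
\item $\nu$ is a unit normal to $\Ga(t)$, and \eqref{MCF} equates the normal
velocity with the mean curvature.
\end{itemize}

\subsection{Background and earlier work}

Rubinstein, Sternberg and Keller \cite{RSK89a,RSK89b} studied
reaction--diffusion systems whose potential vanishes on two disjoint
manifolds. They predicted that, in the fast reaction limit, an interface moves
by mean curvature and separates two harmonic map flows. For the matrix-valued
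Allen--Cahn equation
\begin{equation}\label{AC}
\pa_t\A=\Delta\A-\delta^{-2}(\A\A^\T\A-\A),
\end{equation}
Fei, Lin, Wang and Zhang \cite{FLWZ23} identified \eqref{System} as the limit
$\delta\to0$, and justified this limit along smooth solutions of
\eqref{System}. See Liu \cite{Liu25} for other wells.

With only one phase, global weak solutions were constructed by penalization in
\cite{Che89,CS89}. For \eqref{System}, their existence is due to Wang, Wang and
Zhang \cite{WWZ25}, who used minimizing movements. X.~Wang \cite{Wan26a} later
obtained weak solutions as limits of solutions of \eqref{AC}, by a modulated
energy method. That result concerns well-prepared data and closed interfaces
moving by mean curvature. In \cite{Wan26b}, the same author proved short-time
existence and uniqueness of strong solutions on the torus, for compatible data
in $W^{2-2/q}_q$ with $q>d+2$. Our purpose is to prove the theorems of
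\cite{WWZ25} by a simpler method.

\subsection{Weak solutions}

Since \eqref{MCF} does not involve $\A_\pm$, the interface is part of the data.
We express its smooth evolution on $[0,T]$ as follows.
\begin{enumerate}[label=(H)]
\item There are homeomorphisms $X(\cdot,t)$ of $\overline\om$, $0\leq t\leq T$,
with $X(\cdot,0)=\mathrm{id}$, which restrict to diffeomorphisms
$X_\pm(\cdot,t):\overline{\om_\pm(0)}\to\overline{\om_\pm(t)}$ that are jointly
smooth in space and time.
\end{enumerate}
A stationary interface satisfies (H) with $X(\cdot,t)=\mathrm{id}$. Property
(H) also holds for every smooth family of closed hypersurfaces in $\om$, and
of hypersurfaces meeting $\pa\om$ transversally; we recall the standard
argument in Appendix \ref{App}. In \cite[Section 3.2]{WWZ25}, smoothness of the
evolution enters in the same way, through diffeomorphisms of the phases taken
on each time step.

Put
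\[
\om_{T,\pm}=\{(x,t):0<t<T,\ x\in\om_\pm(t)\},\qquad
\Ga_T=\{(x,t):0<t<T,\ x\in\Ga(t)\}.
\]
We regard a pair $\A_\pm$ as a single map $\A$ on
$\om_T=\om_{T,+}\cup\om_{T,-}$. Its derivatives are always taken within the
phases. The following notion is that of \cite[Definition 1.1]{WWZ25}.

\begin{defn}[Weak solution]\label{Def}
A pair $\A_\pm:\om_{T,\pm}\to\OO_\pm(n)$ is a \emph{weak solution} of
\eqref{System} when it meets four requirements.
\begin{enumerate}[label=(\arabic*)]
\item $\pa_t\A\in L^2(\om_T)$, and
$t\mapsto\|\na\A_\pm(\cdot,t)\|_{L^2(\om_\pm(t))}$ is essentially bounded.
\item The traces of $\A_\pm$ satisfy \eqref{Pair} almost everywhere on $\Ga_T$.
\item Equation \eqref{Bulk} holds in the sense of distributions, that is,
\begin{equation}\label{WeakBulk}
\int_{\om_T}\bigl(\pa_t\A:\Phi+\pa_\al\A:\pa_\al\Phi
+(\pa_\al\A\A^\T\pa_\al\A):\Phi\bigr)\ud x\ud t=0
\quad\text{for all }\Phi\in C_0^\infty(\om_T,\Mn).
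\end{equation}
\item Whenever $\Psi_\pm\in C_0^\infty(\om_{T,\pm}\cup\Ga_T,\An)$ agree on
$\Ga_T$,
\begin{align}
\int_{\om_T}\bigl((\A^\T\pa_t\A):\Psi+(\A^\T\pa_\al\A):\pa_\al\Psi\bigr)
\ud x\ud t&=0,\label{WeakRight}\\
\int_{\om_T}\bigl((\pa_t\A\A^\T):\Psi+(\pa_\al\A\A^\T):\pa_\al\Psi\bigr)
\ud x\ud t&=0.\label{WeakLeft}
\end{align}
\end{enumerate}
\end{defn}

\begin{rem}
In \cite{WWZ25}, formula \eqref{WeakBulk} is written with matrix products. Both
versions say that each entry of \eqref{Bulk} holds in distributions. For smooth
solutions, \eqref{WeakRight} and \eqref{WeakLeft} encode \eqref{Jump}
\cite[Lemma A.1]{WWZ25}. This explains the definition, but is not needed below.
\end{rem}

\subsection{Main results}

The admissible initial data form the set
\[
\cA=\bigl\{\B=\B_\pm\in H^1(\om_\pm(0),\OO_\pm(n)):
\B_+^\T\B_-\in\Pn\text{ a.e. on }\Ga(0)\bigr\}.
\]
The next two statements are Theorems 1.5 and 1.6 of \cite{WWZ25}.

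\begin{thm}[Fixed interface]\label{ThmFixed}
Let $\Ga(t)=\Ga$ be a stationary minimal hypersurface, and let $\A_0\in\cA$.
For every $T>0$, system \eqref{System} has a weak solution $\A$ on $\om_T$
whose initial trace is $\A_0$, and $\A(\cdot,t)\to\A_0$ in $L^2(\om)$ as
$t\to0$.
\end{thm}

\begin{thm}[Moving interface]\label{ThmMoving}
Let $\Ga(t)$ evolve smoothly on each compact subinterval of $[0,T_0)$, and let
$\A_0\in\cA$. For every $T\in(0,T_0)$, system \eqref{System} has a weak
solution $\A$ on $\om_T$ whose initial trace is $\A_0$. With $X$ as in
\textup{(H)},
\begin{equation}\label{Initial}
\lim_{t\to0}\|\A(X(\cdot,t),t)-\A_0\|_{L^2(\om)}=0.
\end{equation}
\end{thm}

\begin{rem}
We prove both theorems at once, assuming only (H). The law \eqref{MCF} plays no
role. Of the set $\Pn$ we use only that it is closed and invariant under
conjugation by $\OO_+(n)$.
\end{rem}

\subsection{Difficulty, strategy, and what is new}

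The difficulty lies in the two nonlinear constraints \eqref{Values} and
\eqref{Pair}. Solutions of \eqref{AC} satisfy neither of them. In a
time-discrete scheme, the piecewise constant interpolant satisfies both but has
no time derivative in $L^2$, while the piecewise linear interpolant has a time
derivative but violates the constraints.

We look instead for approximate solutions of the form $\bL\A_0\bR$, where $\bL$
and $\bR$ are time-dependent fields of rotations that are $C^1$ across the
interface. Such maps satisfy both constraints, and they are $C^1$ curves in
$H^1$ however rough $\A_0\in\cA$ may be. The directions in which they can move
are $\A\Psi$ and $\Psi\A$ with $\Psi$ antisymmetric. These are exactly the
directions tested in \eqref{WeakRight} and \eqref{WeakLeft}, so the error in
those identities can be used as the force that drives the rotations.

\subsubsection{A toy model: maps into spheres}

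As motivation, take a map $\uu$ from a closed manifold $M$ to the unit sphere
of $\R^n$, and an angular velocity $\xi\in H^s(M,\An)$ with $s$ large. Our
approximation then reads
\[
\pa_t\uu=\xi\uu,\qquad
\va\langle\pa_t\xi,\eta\rangle_{H^s}
=-\int_M\bigl(\xi\uu\cdot\eta\uu+\na\uu\cdot\na(\eta\uu)\bigr)
\quad\text{for all }\eta\in H^s(M,\An).
\]
This is an ordinary differential equation in $H^1\times H^s$. The first
equation preserves $|\uu|=1$, and the choice $\eta=\xi$ gives
\[
\frac{\mathrm d}{\mathrm dt}\bigl(\|\na\uu\|_{L^2}^2+\va\|\xi\|_{H^s}^2\bigr)
+2\|\pa_t\uu\|_{L^2}^2=0.
\]
Hence $\va\xi=O(\sqrt\va)$, and the inertial term $\va\pa_t\xi$ tends to zero in
distributions. What remains is the weak form of the harmonic map flow. For
\eqref{System} we need only rotate from both sides and fix the interface by a
change of variables.

\subsubsection{Comparison with earlier arguments}

The proof in \cite{WWZ25} solves a variational problem at each time step and
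compares three kinds of interpolants. It recovers \eqref{Pair} by a
measure-theoretic argument with an additional parameter, and it estimates four
error terms caused by the change of domain between steps. None of these steps
occurs here, nor does the analysis of the transition layer in \cite{Wan26a}. We
use no result from either paper.

Several ingredients are borrowed. The invariance of $\cA$ under left and right
rotations appears in \cite[Lemma 2.2]{WWZ25}, where it yields the
Euler--Lagrange equations, and the fact that (4) implies (3) in Definition
\ref{Def} is \cite[Remark 1.4]{WWZ25}. We reprove both. The cancellation
\eqref{Cancel} is the classical one of Shatah \cite{Sha88}, Chen \cite{Che89}
and Rubinstein--Sternberg--Keller \cite{RSK89b}; see H\'elein \cite{Hel91} for
homogeneous targets. Fixing the interface by a single isotopy is standard, and
is also done in \cite{Wan26b}.

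The approximating equation has relatives in other fields. Balehowsky, Karlsson
and Modin \cite{BKM22} treat gradient flows along group orbits as ordinary
differential equations in Sobolev spaces. Alouges \cite{Alo08} discretizes the
Landau--Lifshitz equation by solving for a tangent velocity, and Karper and
Weber \cite{KW13} preserve the constraint for wave maps by making the angular
momentum an unknown. Closest in form are the regularized Dirac--Frenkel
dynamics of Feischl, Lasser, Lubich and Nick \cite{FLLN24} and, above all, the
inertial version of Raviola and Peherstorfer \cite{RP26}. Our contribution is
to run such dynamics on the orbit $\{\bL\A_0\bR\}$ and to observe that this
proves the existence theorems.

\section{The approximating problem}\label{SecApprox}

Besides the Sobolev embedding and Gronwall's inequality, we rely on two
textbook facts.
\begin{enumerate}[label=(F\arabic*)]
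\item \emph{Picard--Lindel\"of.} Let $Z$ be a Banach space, and let
$f:[0,T]\times Z\to Z$ be continuous, and Lipschitz on bounded subsets of $Z$
uniformly in $t$. Then $\dot z=f(t,z)$, $z(0)=z_0$, has a unique maximal $C^1$
solution. It is defined on all of $[0,T]$ if it is bounded, or if $f$ is linear
in $z$.
\item \emph{Compactness.} On a bounded Lipschitz domain $D$, the inclusion
$H^1(D)\to L^2(D)$ and the trace map $H^1(D)\to L^2(\pa D)$ are compact.
\end{enumerate}
From now on we assume (H) and fix $\A_0\in\cA$. Constants $C$ do not depend on
$\va$ or $t$.

Let $U=\om_+(0)\cup\om_-(0)$ and $U_T=U\times(0,T)$. On $U\times[0,T]$ define
\[
J=\det DX,\qquad (g^{ij})=(DX^\T DX)^{-1},\qquad w=(DX)^{-1}\pa_tX.
\]
By (H), these coefficients and their time derivatives are bounded, $J$ has a
positive lower bound, and $(g^{ij})$ is uniformly positive definite. Write
$\widehat X(y,t)=(X(y,t),t)$. If $\B=\A\circ\widehat X$, then
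\begin{equation}\label{Chain}
(\pa_t\A)\circ\widehat X=\pa_t\B-w\cdot\na\B,\qquad
(\pa_\al\A)\circ\widehat X=\bigl((DX)^{-1}\bigr)_{i\al}\pa_i\B.
\end{equation}
The $L^2$ product and the Dirichlet form at time $t$ therefore become
\[
(\B,\bC)_t=\int_U(\B:\bC)\,J\ud y,\qquad
a_t(\B,\bC)=\int_U g^{ij}(\pa_i\B:\pa_j\bC)\,J\ud y.
\]

Fix $s>1+d/2$ and consider the Hilbert spaces
\[
\cV=H^1(U,\Mn),\qquad \fg=H^s(\R^d,\An\times\An).
\]
Elements of $\cV$ may jump across $\Ga(0)$, and $\cA\subset\cV$. In contrast,
$\fg$ embeds continuously in the space $C^1_b$ of bounded $C^1$ functions on
$\R^d$ with bounded gradient. For $\xi=(\xi_1,\xi_2)\in\fg$ and $\B\in\cV$, set
\begin{equation}\label{Action}
\xi\act\B=\xi_1\B+\B\xi_2,\qquad\text{so that}\qquad
\|\xi\act\B\|_{\cV}\leq C\|\xi\|_{\fg}\|\B\|_{\cV}.
\end{equation}
We use the same notation for any pair of antisymmetric matrix fields. At each
point, $\mathbf M\mapsto\eta\act\mathbf M$ is a skew-adjoint operator on $\Mn$.
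As $g^{ij}$ is symmetric, $g^{ij}\pa_i\B:(\eta\act\pa_j\B)=0$, and the product
rule gives
\begin{equation}\label{Cancel}
a_t(\B,\eta\act\B)=\int_U g^{ij}\,\pa_i\B:\bigl((\pa_j\eta)\act\B\bigr)\,J\ud y
\qquad(\B\in\cV,\ \eta\in\fg).
\end{equation}

\begin{lem}\label{LemRotate}
Let $\xi\in C([0,\tau];\fg)$, and let $\B\in C^1([0,\tau];\cV)$ solve
$\dot\B=\xi\act\B$ with $\B(0)=\A_0$. Then $\B(t)\in\cA$ for all
$t\in[0,\tau]$.
\end{lem}

\begin{proof}
In $C^1_b(\R^d,\Mn)$, solve the linear equations $\dot\bL=\xi_1\bL$ and
$\dot\bR=\bR\xi_2$ with $\bL(0)=\bR(0)=\I$. Since $\xi_1$ and $\xi_2$ are
antisymmetric, $\bL^\T\bL$ and $\bR\bR^\T$ are constant in time. By continuity
of the determinant, $\bL$ and $\bR$ take values in $\OO_+(n)$. The curve
$\bL\A_0\bR$ solves the same linear initial value problem in $\cV$ as $\B$, so
$\B=\bL\A_0\bR$. Hence $\B_\pm\in\OO_\pm(n)$. As $\bL$ and $\bR$ do not jump,
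\[
\B_+^\T\B_-=\bR^\T(\A_{0,+}^\T\A_{0,-})\bR\quad\text{a.e. on }\Ga(0),
\]
and an orthogonal conjugate of a reflection is a reflection.
\end{proof}

For $\va>0$, the approximating problem is
\begin{equation}\label{ODE}
\left\{
\begin{aligned}
&\dot\B=\xi\act\B,\\
&\va\langle\dot\xi,\eta\rangle_{\fg}
=-(\xi\act\B-w\cdot\na\B,\ \eta\act\B)_t-a_t(\B,\eta\act\B)
\quad\text{for all }\eta\in\fg,\\
&\B(0)=\A_0,\qquad\xi(0)=0.
\end{aligned}
\right.
\end{equation}

\begin{prop}\label{PropODE}
Problem \eqref{ODE} has a solution
$(\B_\va,\xi_\va)\in C^1([0,T];\cV\times\fg)$. It satisfies $\B_\va(t)\in\cA$
for all $t$, and
\begin{equation}\label{Energy}
\sup_{0\leq t\leq T}\Bigl(\|\na\B_\va(t)\|_{L^2(U)}^2
+\va\|\xi_\va(t)\|_{\fg}^2\Bigr)
+\|\pa_t\B_\va\|_{L^2(U_T)}^2\leq C\|\na\A_0\|_{L^2(U)}^2.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Action} and the Riesz representation theorem, \eqref{ODE} has the
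form $\dot z=f(t,z)$ with $z=(\B,\xi)\in\cV\times\fg$. Here
$f(t,z)=f_2(t)[z,z]+f_3(t)[z,z,z]$, where $f_2(t)$ and $f_3(t)$ are bounded
multilinear maps that depend continuously on $t$ in norm. Thus (F1) gives a
maximal solution, and $\B(t)\in\cA$ throughout its interval of existence by
Lemma \ref{LemRotate}.

Let $E(t)=a_t(\B,\B)+\va\|\xi\|_{\fg}^2$, so that
$E(0)=\|\na\A_0\|_{L^2(U)}^2$. Take $\eta=\xi$ in \eqref{ODE}. Since
$\xi\act\B=\dot\B$, the terms $a_t(\B,\dot\B)$ cancel, and
\begin{align*}
E'&=\int_U\pa_t(Jg^{ij})\,\pa_i\B:\pa_j\B\ud y
-2(\dot\B,\dot\B)_t+2(w\cdot\na\B,\dot\B)_t\\
&\leq CE-(\dot\B,\dot\B)_t.
\end{align*}
Gronwall's inequality gives \eqref{Energy} on the interval of existence.
Moreover $\B:\B=n$ almost everywhere. The solution is therefore bounded in
$\cV\times\fg$, and by (F1) it is defined on $[0,T]$.
\end{proof}

\section{Construction of weak solutions: proof of Theorems
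\ref{ThmFixed} and \ref{ThmMoving}}

\subsection{Convergence, the minimal pair condition, and the initial datum}

By Proposition \ref{PropODE}, the maps $\B_\va$ are bounded in
$H^1(U_T)\cap L^\infty(U_T)$. Along a sequence $\va\to0$ they converge weakly
in $H^1(U_T)$ to some $\B$, and $\na\B\in L^\infty(0,T;L^2(U))$ by
\eqref{Energy} and weak lower semicontinuity.

Every point of $\om$ has a neighborhood whose intersection with each phase
$\om_\pm(0)$ is empty or a Lipschitz domain. Cover $\om$ by countably many such
neighborhoods, and apply (F2) to the products of these domains with $(0,T)$.
For a diagonal subsequence,
\[
\B_\va\to\B\ \text{ a.e. in }U_T,\qquad
\B_{\va,\pm}\to\B_\pm\ \text{ a.e. on }\Ga(0)\times(0,T).
\]
By bounded convergence, $\B_\va\to\B$ also in $L^2(U_T)$. The sets $\OO_\pm(n)$
and $\Pn$ are closed, so $\B_\pm\in\OO_\pm(n)$ a.e. in the phases and
$\B_+^\T\B_-\in\Pn$ a.e. on $\Ga(0)\times(0,T)$. In view of \eqref{Chain}, the
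map
\[
\A=\B\circ\widehat X^{-1}
\]
takes values in $\OO_\pm(n)$ on $\om_{T,\pm}$ and satisfies (1) and (2) of
Definition \ref{Def}.

Evaluation at $t=0$ is a bounded linear map from $H^1(0,T;L^2(U))$ to $L^2(U)$,
and so is weakly continuous. Hence $\B(0)=\A_0$, and
\[
\|\B(t)-\A_0\|_{L^2(U)}\leq t^{1/2}\|\pa_t\B\|_{L^2(U_T)}.
\]
This proves \eqref{Initial}.

\subsection{The limit is a weak solution}

For $\eta\in C_0^\infty(\R^d\times(0,T),\An\times\An)$, put
\[
\cF(\B;\eta)=\int_{U_T}\Bigl((\pa_t\B-w\cdot\na\B):(\eta\act\B)
+g^{ij}\,\pa_i\B:\bigl((\pa_j\eta)\act\B\bigr)\Bigr)J\ud y\ud t.
\]
Test \eqref{ODE} with $\eta(\cdot,t)$, use \eqref{Cancel}, and integrate in
time. By \eqref{Energy},
\[
\cF(\B_\va;\eta)=-\va\int_0^T\langle\dot\xi_\va,\eta\rangle_{\fg}\ud t
=\va\int_0^T\langle\xi_\va,\pa_t\eta\rangle_{\fg}\ud t=O(\sqrt\va).
\]
Each term of $\cF(\B_\va;\eta)$ is the integral of a product of three factors:
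a fixed bounded function, a first derivative of $\B_\va$, which converges
weakly in $L^2$, and an entry of $\B_\va$, which converges strongly in $L^2$.
Therefore
\begin{equation}\label{Limit}
\cF(\B;\eta)=0.
\end{equation}
Since $\B$ is bounded, $\cF(\B;\cdot)$ is continuous for the $H^1$ norm. Thus
\eqref{Limit} extends to all $\eta\in H_0^1(\R^d\times(0,T),\An\times\An)$.

Let $\Psi$ be as in (4) of Definition \ref{Def}. Then $\Psi\circ\widehat X$ has
compact support, is smooth up to the interface on each side, and does not jump.
Hence it belongs to $H_0^1$. Take $\eta=(0,\Psi\circ\widehat X)$ in
\eqref{Limit} and change variables by \eqref{Chain}. We obtain
\[
\int_{\om_T}\bigl(\pa_t\A:(\A\Psi)+\pa_\al\A:(\A\pa_\al\Psi)\bigr)\ud x\ud t=0,
\]
which is \eqref{WeakRight}. The choice $\eta=(\Psi\circ\widehat X,0)$ gives the
same identity with $\Psi\A$ and $(\pa_\al\Psi)\A$, which is \eqref{WeakLeft}.

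It remains to check (3). Differentiating $\A^\T\A=\I$ shows that
$\A^\T\pa_t\A$ and $\A^\T\pa_\al\A$ are antisymmetric. Consequently
\eqref{WeakRight} holds trivially for symmetric $\Psi$. It then holds for all
$\Psi\in C_0^\infty(\om_T,\Mn)$ and, by density, for all
$\Psi\in H_0^1(\om_T,\Mn)$. Given $\Phi\in C_0^\infty(\om_T,\Mn)$, take
$\Psi=\A^\T\Phi$. Since
\begin{align*}
(\A^\T\pa_t\A):(\A^\T\Phi)&=\pa_t\A:\Phi,\\
(\A^\T\pa_\al\A):\pa_\al(\A^\T\Phi)
&=\pa_\al\A:\pa_\al\Phi+(\pa_\al\A\A^\T\pa_\al\A):\Phi,
\end{align*}
the result is \eqref{WeakBulk}. This proves Theorem \ref{ThmMoving}. Theorem
\ref{ThmFixed} is the case $X(\cdot,t)=\mathrm{id}$, for which (H) holds with
every $T>0$.\qed

\appendix

\section{An auxiliary geometric fact}\label{App}

For completeness, we include the form of the classical isotopy extension
theorem that gives (H).

\begin{lem}
Let $\overline{\Ga(t)}$, $0\leq t\leq T$, be a smooth family of compact
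embedded hypersurfaces in $\overline\om$. Suppose that each meets $\pa\om$
exactly along its own boundary, which may be empty, and does so transversally.
Let the phases be labeled continuously in $t$. Then \textup{(H)} holds.
\end{lem}

\begin{proof}
Let $S=\{(x,t):0\leq t\leq T,\ x\in\overline{\Ga(t)}\}$. We construct a smooth
field $v:\overline\om\times[0,T]\to\R^d$, tangent to $\pa\om$, such that
$\pa_t+v\cdot\na$ is tangent to $S$. Near a point of $S$, write $S=\{\rho=0\}$
with $\na\rho\neq0$, and choose a smooth local field $z$, tangent to $\pa\om$,
with $z\cdot\na\rho\neq0$. At boundary points this is possible by
transversality. Then $v=-(\pa_t\rho)\,z/(z\cdot\na\rho)$ works locally. Away
from $S$, take $v=0$. Both requirements are affine in $v$, so a partition of
unity gives a global field.

The flow $X(\cdot,t)$ of $v$ is a smooth family of diffeomorphisms of
$\overline\om$ with $X(\cdot,0)=\mathrm{id}$. By tangency, a trajectory
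$t\mapsto(X(y,t),t)$ either stays in $S$ or never meets it. Hence $X(\cdot,t)$
maps $\Ga(0)$ onto $\Ga(t)$ and $\om_\pm(0)$ onto $\om_\pm(t)$.
\end{proof}

\end{document}
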